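\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coroll}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Parking functions on source trees]{Parking functions on source trees:\\ exact solutions and differential transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We treat the enumeration problem, left open by Panholzer, for parking functions on rooted trees whose edges are directed towards the leaves. When the edges are directed towards the root, the generating function satisfies an algebraic differential equation for unordered, ordered, $d$-ary and $d$-bundled trees alike. We prove that after reversing the edges this remains true for exactly three of these families: chains, binary trees and ordered trees. For the last two we give explicit solutions for any number of drivers. For all other families, Cayley trees among them, the generating function satisfies no algebraic differential equation of any order. The proof attaches a meromorphic function with four singular values to the counting problem and studies its braid orbit. The same function shows that the asymptotic exponent is $5/2$ for every family except chains.
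\end{abstract}

\maketitle

\section{Introduction}

Konheim and Weiss~\cite{KW} introduced parking functions in their analysis of linear probing. Drivers enter a one-way street one after another, and each takes the first free space at or after the one he prefers. A sequence of preferences is a parking function if nobody has to leave. Lackner and Panholzer~\cite{LP} replaced the street by a rooted tree with edges directed towards the root, a \emph{sink tree}, and counted the resulting objects for Cayley trees. King and Yan~\cite{KY1} counted the prime ones. Panholzer~\cite{Pan} then solved these problems for unordered, ordered, $d$-ary and $d$-bundled trees by one method: removing the last driver leads to a differential equation, which can be integrated. Sink trees are by now well understood, see, e.g., \cite{Chen,CC,CH}.

King and Yan~\cite{KY2} extended the notion to all digraphs. A driver may then have a choice of roads, and a sequence is a parking function if the choices can be made so that everybody parks. Their main example are \emph{source trees}, whose edges are directed away from the root. Let $T$ be a source tree with node set $[n]=\{1,\dots,n\}$, and let $T_v$ be the subtree rooted at $v$. By \cite[Corollary~3]{KY2}, a sequence $s\in[n]^m$ is a parking function on $T$ if and only if
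\begin{equation}\label{eq:hall}
|\{i: s_i\in T_v\}|\le |T_v|\qquad\text{for all } v\in T.
\end{equation}
We then call $(T,s)$ an $(n,m)$-source parking function. It is \emph{prime} if $m=n$ and \eqref{eq:hall} is strict at all non-root nodes. The enumeration of source parking functions is posed as an open problem in \cite[Section~8]{Pan}, with the comment that the method of that paper does not seem to apply.

For $m=n$, condition \eqref{eq:hall} differs from the one for sink trees only in the direction of the inequality. The effect on the generating functions is nevertheless considerable. Sink trees lead to an equation of order one in a catalytic variable. Source trees lead to an equation of infinite order. It is covered neither by the algebraicity theorem of Bousquet-M\'elou and Jehanne~\cite{BMJ} nor by the universality theorems of Drmota, Noy and Yu~\cite{DNY} and of Contat and Curien~\cite{CC}.

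In this work we decide, for each family of \cite{Pan}, whether the source problem has a solution of the kind found for sink trees. For ordered and binary trees it has, and we give it. For Cayley trees, which is the case considered by King and Yan, and for all remaining families other than chains, the generating function satisfies no algebraic differential equation at all. Thus no other decomposition can produce such an equation either. For these families we still obtain recurrences and the asymptotic form of the counting sequence.

Differential transcendence of a combinatorial series is usually derived from a difference equation or an iterative equation, as in \cite{BDR,DFM,DHRS}. We know of no such equation here and argue differently. The generating function determines a meromorphic function with one moving critical value, and a differential equation would force a polynomial relation between its Taylor coefficients at the critical point. This relation survives when the critical value is carried around the other singular values. Two short sequences of such moves rearrange the sheets of the function so freely that, after rescaling, no polynomial relation can remain.

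Several ingredients come from elsewhere. The explicit solutions are in the spirit of the quadratic method for planar maps with prescribed degrees~\cite{BC}. The link between moving critical values and Loewner's equation appears in \cite{GT,KK}. We deform functions with finitely many singular values as in~\cite{EL}. That functions with very few singular values can approximate arbitrary shapes is the theme of Bishop's work~\cite{Bis}.

\smallskip

Section~\ref{sec:results} describes the tree families and states the results. In Section~\ref{sec:parking} we derive the functional equations and solve them for ordered and binary trees. Section~\ref{sec:cover} studies the associated branched covering, and Section~\ref{sec:trans} proves differential transcendence. Asymptotics are treated in Section~\ref{sec:asymptotic}, and Section~\ref{sec:outlook} lists some open problems.

\section{Tree models and results}\label{sec:results}

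\subsection{Combinatorial tree families}

As in \cite{Pan}, a \emph{combinatorial tree family} is a family of rooted labelled trees given by $\mathcal T=\mathcal Z\ast\phi(\mathcal T)$, with one of the following degree-weight generating functions.
\[
\begin{array}{c|c|c|c}
&\text{unordered (Cayley) trees}&\text{$d$-ary trees}&\text{$d$-bundled trees}\\ \hline
\phi(t)&e^t&(1+t)^d&(1-t)^{-d}\\
\kappa&0&1/d&-1/d
\end{array}
\]
The parameter $\kappa$ will be used to treat the families together. Chains are the $1$-ary trees, binary trees are the $2$-ary trees, and ordered trees are the $1$-bundled trees.

\subsection{Results}

Fix a family. Let $F_{n,m}$ be the number of $(n,m)$-source parking functions, let $G_n=F_{n,n}$, and let $P_n$ be the number of prime ones. We use the double-exponential generating functions of \cite{LP,Pan},
\[
F(z,y)=\sum_{n\ge1}\sum_{m=0}^nF_{n,m}\frac{z^ny^{n-m}}{n!\,m!},\qquad
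G(z)=\sum_{n\ge1}G_n\frac{z^n}{(n!)^2},\qquad
P(z)=\sum_{n\ge1}P_n\frac{z^n}{(n!)^2},
\]
so that $G(z)=F(z,0)$. A series is \emph{differentially algebraic} if there is a non-trivial polynomial relation over $\C$ between $z$, the series and finitely many of its derivatives. Otherwise it is \emph{differentially transcendental}. Our main result is the following classification.

\begin{theorem}\label{thm:main}
The series $G$ and $P$ are differentially algebraic for chains, binary trees and ordered trees. Both are differentially transcendental for unordered trees, for $d$-ary trees with $d\ge3$, and for $d$-bundled trees with $d\ge2$.
\end{theorem}

\begin{remark}
King and Yan~\cite{KY2} showed that the mappings $[n]\to[n]$ with reversed edges carry $nG_n$ parking functions of length $n$ in total, where $G_n$ refers to unordered trees. Their generating function $zG'(z)$ is therefore differentially transcendental too.
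\end{remark}

Chains give the classical parking functions, with $G=e^Q-1$ and $Q=ze^Q$. In the other two solvable cases we can determine the whole series $F$.

\begin{theorem}\label{thm:explicit}
Let $Q=Q(z)$ be as below and let $w$ be the power series with $w=Qy(1+w)^2$. For ordered trees,
\[
Q=z(1+2Q)^2,\qquad F=1-\frac{e^{Q(1+w)}}{(1+2Q)(1+w)},\qquad G=1-\frac{e^Q}{1+2Q}.
\]
For binary trees, with the Bessel functions $I_k=I_k(2Q)=\sum_{j\ge0}\frac{Q^{2j+k}}{j!\,(j+k)!}$,
\begin{gather*}
Q=\frac{z\,e^{4Q}}{I_0^2},\qquad
F=\frac{e^{2Q}(1+w)}{I_0^2}\Big(I_0+(1+w)\sum_{k\ge1}(-1)^kI_kw^{k-1}\Big)-1,\\
G=\frac{e^{2Q}(I_0-I_1)}{I_0^2}-1.
\end{gather*}
\end{theorem}

The dichotomy of Theorem~\ref{thm:main} is not visible in the asymptotic behaviour.

\begin{theorem}\label{thm:asymptotic}
For every combinatorial tree family other than chains there are constants $C,\rho>0$ such that
\[
\frac{G_n}{(n!)^2}\sim C\,n^{-5/2}\rho^{-n}.
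\]
For ordered trees, $\rho=\frac18$ and $C=\frac14\sqrt{e/\pi}$.
\end{theorem}

The generating functions also yield exact values.

\begin{coroll}\label{cor:exact}
For ordered trees,
\[
G_n=\frac{n!\,(n-1)!}{2n-1}\sum_{k=0}^{n-1}\frac{2^{n-1-k}(2k+1)}{k!}\binom{2n-1}{n-1-k}.
\]
For unordered trees the numbers $r_{n,m}=F_{n,m}/(n!\,m!)$ satisfy $r_{n,0}=n^{n-1}/n!$ and
\[
m\,r_{n,m}=n\,r_{n,m-1}-\sum_{j=1}^{m-1}j(m-j)\,r_{j,j}\,r_{n-j,m-j}\qquad(1\le m\le n),
\]
which gives $G_n=1,6,135,6760,\dots$
\end{coroll}

\section{Parking functions}\label{sec:parking}

\subsection{Combinatorial decomposition}

By \eqref{eq:hall}, a source parking function consists of a root, preferred by some number $j\ge0$ of drivers, and of source parking functions on the subtrees of the root. The only further condition is $m\le n$. The root has weight $zy^{1-j}/j!$, and so
\begin{equation}\label{eq:cat}
F=\big[\,z\,y\,e^{1/y}\phi(F)\,\big]_{\ge0},
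\end{equation}
where the bracket keeps the non-negative powers of $y$. This determines $F$ order by order in $z$.

Since $F_{n,m}$ is at most $n^m$ times the number of trees, $F$ is holomorphic and $O(z)$ for $|y|\le2$ and small $z$. We put
\[
x=\frac1y,\qquad A=\frac{ze^x}{x},\qquad R=A\phi(F)-F .
\]
Then \eqref{eq:cat} says exactly that
\begin{equation}\label{eq:R}
R\text{ is an entire function of $x$ that vanishes at }x=0 .
\end{equation}
By the maximum principle, $R=O(z)$ on compact sets.

Next remove from a parking function with $m=n$ all maximal proper subtrees $T_v$ with equality in \eqref{eq:hall}. At the remaining nodes the difference of the two sides of \eqref{eq:hall} does not change. Hence what remains is prime, and the removed parts are arbitrary parking functions. Counting the ways to attach them, exactly as for sink trees \cite[Section~5]{Pan}, gives
\[
G=P(ze^G),\qquad \frac{G}{1+G}=P\big(z(1+G)^{d-1}\big),\qquad \frac{G}{1-G}=P\big(z(1-G)^{-d-1}\big)
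\]
for unordered, $d$-ary and $d$-bundled trees, respectively. Differentially algebraic series are closed under field operations, composition and compositional inversion. Thus $P$ is differentially algebraic if and only if $G$ is, and we only consider $G$ from now on.

\subsection{Ordered trees and binary trees}

To prove Theorem~\ref{thm:explicit} it suffices to verify \eqref{eq:R} for the stated functions. We have $x=Q(1+w)^2/w=Q(2+w+1/w)$. A function that is holomorphic for $w\in\C\setminus\{0\}$ and invariant under $w\mapsto1/w$ is thus an entire function of $x$, and $x=0$ corresponds to $w=-1$.

For ordered trees let $\Gamma(w)$ be the stated expression for $1-F$. Then
\[
\Gamma(w)\Gamma(1/w)=\frac{Qe^x}{(1+2Q)^2x}=A,
\]
and therefore
\[
R=\Gamma(w)+\Gamma(1/w)-1=\frac{e^{Q(1+w)}+we^{Q(1+1/w)}}{(1+2Q)(1+w)}-1 .
\]
At $w=-1$ the numerator vanishes and has derivative $1+2Q$. Hence \eqref{eq:R} holds.

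For binary trees write $e^{-x}=\sum_{k\in\mathbb Z}e_kw^k$, with $e_k=e_{-k}=(-1)^ke^{-2Q}I_k$. Then $z=Qe_0^2$, and the stated expression $\Gamma(w)$ for $1+F$ satisfies
\[
z\Gamma(w)=x\Big(\frac{e_0}2+\sum_{k\ge1}e_kw^k\Big)+\frac{Qe_0}{2}\Big(w-\frac1w\Big).
\]
So $\Gamma(w)+\Gamma(1/w)=1/A$, which gives $R=1-A\,\Gamma(w)\Gamma(1/w)$. Moreover $\Gamma(-1)=0$ and $z\Gamma'(-1)=Qe_0$. As $(1+w)(1+1/w)=x/Q$, the function $R$ is regular at $w=-1$, with value $1-Qe_0^2/z=0$. This proves Theorem~\ref{thm:explicit}, and with it the first assertion of Theorem~\ref{thm:main}.

For ordered trees one computes $G'=(1+2Q)e^Q=\sum_{k\ge0}z^kB(2z)^{2k+1}/k!$, where $B(z)=1+zB(z)^2$ is the Catalan series. The first formula of Corollary~\ref{cor:exact} now follows from $[z^j]B^r=\frac{r}{2j+r}\binom{2j+r}{j}$. The constants for ordered trees in Theorem~\ref{thm:asymptotic} follow from $Q=\frac12-\sqrt{1-8z}+\cdots$.

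\subsection{Combinatorial tree families}

From now on we exclude chains. For $d$-ary and $d$-bundled trees we replace $F(z,y)$ by $dF(z/d,y)$, which does not affect the remaining assertions. Then \eqref{eq:cat} holds for all families with $\phi(t)=(1+\kappa t)^{1/\kappa}$, read as $e^t$ for $\kappa=0$. Define
\[
u=A\phi'(F),\qquad h(t)=t\,\phi'(-t),\qquad f=A\phi'(-R).
\]
By \eqref{eq:R}, $f=f(z,x)$ is meromorphic in the whole $x$-plane, and $x=0$ is its only simple pole. From $u(1+\kappa F)=F+R$ we get $(1+\kappa F)(1-\kappa u)=1-\kappa R$, or $F-u=-R$ if $\kappa=0$. In both cases
\begin{equation}\label{eq:fh}
f=h(u)\qquad\text{for }|x|\ge\tfrac12 .
\end{equation}
We have $h'(t)=(1-t)(1-\kappa t)^{1/\kappa-2}$. The only singular values of $h$ are $0$, $\infty$ and
\[
c:=h(1)>0 .
\]

Let $D=z\partial_z$ and
\begin{equation}\label{eq:xi}
\xi=1+D\log\phi'(G)=1+\frac{(1-\kappa)\,DG}{1+\kappa G}.
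\end{equation}
By \eqref{eq:fh} the quotient $x\partial_xf/Df$ has the two expressions
\[
\frac{x-1+x\partial_x\log\phi'(F)}{1+D\log\phi'(F)}
=\frac{x-1+x\partial_x\log\phi'(-R)}{1+D\log\phi'(-R)} .
\]
For small $z$ the left side is holomorphic for $|x|\ge\frac12$ and is $x/\xi+O(1)$ at infinity. The right side is holomorphic for $|x|\le1$ and equals $-1$ at $x=0$. By Liouville's theorem both sides equal $x/\xi-1$. In terms of $F$ this reads
\[
y\,\big(1+\kappa G+(1-\kappa)DG\big)\,(D-y\partial_y)F=(1+\kappa G)\,DF-(1+\kappa F)\,DG .
\]
Extracting the coefficient of $z^ny^{n-m+1}$ gives a recurrence for each family. For $\kappa=0$ it is the one in Corollary~\ref{cor:exact}. In terms of $f$ we obtain an equation of Loewner type,
\begin{equation}\label{eq:loewner}
Df=\Big(\xi+\frac{\xi^2}{x-\xi}\Big)\partial_xf .
\end{equation}

Thus $\xi$ is a critical point of $f$. Write $f=\sum_ka_k(x-\xi)^k$, so that $a_1=0$, and denote the critical value by $\lambda=a_0$. Since $f=ze^xx^{-1}(1+O(z))$ near $x=1$, we have $\lambda\sim ez$, $a_2\sim ez/2$ and $a_3\sim-ez/3$ as $z\to0$. Equation \eqref{eq:loewner} becomes
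\begin{equation}\label{eq:ak}
Da_k=(k+2)\,\xi^2a_{k+2}+(k+1)(\xi+D\xi)\,a_{k+1}.
\end{equation}
For any function with a simple critical point we put $b_k=a_k/a_2$, where $a_k$ are the Taylor coefficients at that point. We give $b_k$ the weight $k-2$.

\begin{lemma}\label{lem:jets}
If $G$ is differentially algebraic, then there is a non-zero weighted homogeneous polynomial $\Pi$ over $\C$ such that $\Pi(b_3,b_4,\dots)=0$ for $f(z,\cdot)$ and all small $z\ne0$.
\end{lemma}

\begin{proof}
Let $\delta=\xi^{-2}D$. The case $k=1$ of \eqref{eq:ak} gives $b_3=-\frac23(\xi+D\xi)/\xi^2$. For $k\ge3$ we then obtain
\[
\delta b_k=(k+2)b_{k+2}-\tfrac32(k+1)b_3b_{k+1}-\big(4b_4-\tfrac92b_3^2\big)b_k .
\]
By induction $\delta^jb_3=B_j(b_3,\dots,b_{2j+3})$, where $B_j$ is a polynomial of weight $2j+1$ in which $b_{2j+3}$ occurs with a non-zero constant coefficient. In particular the polynomials $B_0,B_1,\dots$ are algebraically independent.

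All series $\delta^jb_3$ lie in the field $\C(z,G,G',\dots)$, which has finite transcendence degree by assumption. So the quotients $\delta^jb_3/b_3^{2j+1}$, $j\ge1$, satisfy a non-trivial polynomial relation over $\C$. They have weight $0$. Substituting the $B_j$ and clearing denominators gives $\Pi$.
\end{proof}

By homogeneity, the relation $\Pi=0$ is invariant under affine changes of the variable $x$.

\section{The branched covering}\label{sec:cover}

\subsection{States and configurations}

Let $0<\lambda<c$, and consider a meromorphic function on a Riemann surface that is a covering over the complement of $\{0,\lambda,c,\infty\}$. Its \emph{sheets} are the components of the preimage of the upper half-plane. Counterclockwise loops around $0$, $\lambda$ and $c$, approached through the upper half-plane, induce permutations $\sigma$, $\tau$ and $\iota$ of the sheets. We multiply permutations from left to right.

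A \emph{state} is a transitive triple $(\sigma,\tau,\iota)$, taken up to renaming the sheets, in which $\tau$ is a transposition and $\iota$ is an involution. A state and a value of $\lambda$ determine the surface and the function up to isomorphism: take the corresponding covering and fill in a point for every finite cycle over one of the four values. We write $i^+=\sigma(i)$ and $i^-=\sigma^{-1}(i)$. A sheet is \emph{free} if $\iota$ fixes it, and the $2$-cycles of $\iota$ are called \emph{pairs}.

A \emph{configuration} $\cC$ is a transitive pair $(\sigma_0,\iota)$ together with a distinguished infinite cycle of $\sigma_0$, the \emph{line}. In the same way it determines a surface $\Sigma(\cC)$ with a function branched only over $0$, $c$ and $\infty$. The line corresponds to a component of the preimage of the disc of radius $c$ about $0$. We identify this component with
\[
H=\{\Re g<0\}
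\]
in such a way that the function is $ce^g$. The sheets of the line are then numbered, sheet $k$ containing $\{g\in H:2\pi k<\Im g<2\pi k+\pi\}$. Any of them can be given the number $0$.

We obtain a \emph{state of the configuration} $\cC$ by inserting a new free sheet $o$ anywhere into the line, which turns $\sigma_0$ into $\sigma$, and putting $\tau=(o\;o^+)$. Equivalently, $\sigma\tau$ is $\sigma_0$ with an additional fixed point $o$, and $\tau$ joins $o$ to the line.

Let $\cC_0$ be the configuration of $\zeta\mapsto h(e^\zeta)$, whose line belongs to the end $\Re\zeta\to-\infty$. The critical point $\zeta=2\pi ik$ pairs the $k$-th sheet $s_k$ of the line with a sheet $\alpha_k$ off the line, and there are no other pairs. The remaining cycles of $\sigma_0$ are as follows.
\begin{itemize}
\item For $d$-ary trees, $h$ has a zero of order $d-1$ at $t=d$. Each $\alpha_k$ lies in its own cycle of length $d-1$.
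\item For unordered trees, $h(t)=te^{-t}$ tends to $0$ as $\Re t\to+\infty$. Each $\alpha_k$ lies in its own infinite cycle.
\item For $d$-bundled trees, $h$ has a zero of order $d$ at infinity. All $\alpha_k$ lie in one infinite cycle, and $\alpha_{k-1}=\sigma_0^d(\alpha_k)$.
\end{itemize}
By periodicity $\cC_0$ has only one state, which we call the \emph{initial state}.

\begin{lemma}\label{lem:initial}
For small $z>0$ the function $f(z,\cdot)$ is a covering over the complement of $\{0,\lambda(z),c,\infty\}$, and its state is the initial state.
\end{lemma}

\begin{proof}
Fix a small $r>0$, let $\Delta$ be the component of $\{|h|<r\}$ that contains $0$, and take $z$ small compared with $r$. On $\Re x\ge3$ the function $\log u=\log z+x-\log x+O(z)$ is proper, and its derivative has real part greater than $\frac12$. So it is univalent there, and its image contains the half-plane $\Re\zeta>\log z+3$. Hence it maps
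\[
S=\{x:\Re x\ge3,\ u(x)\notin\Delta\}
\]
conformally onto $\{\zeta:e^\zeta\notin\Delta\}$. In this coordinate $f=h(e^\zeta)$ on $S$.

The domain $\Omega=\C\setminus S$ is bounded by a single curve. For $x\in\Omega$ with $|x|\ge3$ we have $u\in\Delta$, and therefore $0<|f|<r$ and $|f'/f|\ge\frac14$. For $|x|\le3$ we have $f=ze^xx^{-1}(1+O(z))$. So $f$ has no zero in $\Omega$, its only critical point there is $\xi$, and $|f|<r$ in $\Omega$ outside a small closed disc around $0$. This disc is mapped bijectively onto $\{|\cdot|\ge r\}$.

The lower bound on $|f'/f|$ shows that lifts of rectifiable paths avoiding $0$ cannot escape to infinity in $\Omega$. Hence $\Omega$ minus the small disc is a connected covering of $\{0<|\cdot|<r\}$, with one simple branch point. Its two boundary curves give the cycles of $\sigma\tau$ on its sheets, namely the line of $\cC_0$ and one free sheet $o$. By connectedness $\tau$ joins $o$ to the line.
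\end{proof}

\subsection{Moving the critical value}

Normalise a function with the initial state so that its simple pole is at $0$ and its critical point over $\lambda$ is at $1$. We call it $f_\lambda$. By Lemma~\ref{lem:initial}, $f_{\lambda(z)}(x)=f(z,\xi x)$ for small $z>0$.

\begin{lemma}\label{lem:deform}
The function $f_\lambda$ can be continued along every path of $\lambda$ in $\C\setminus\{0,c\}$. It remains meromorphic in $\C$, and its Taylor coefficients at $1$ are analytic in $\lambda$.
\end{lemma}

\begin{proof}
Suppose that we have reached $\lambda_0$. Choose a smooth function $\eta$ with compact support in $\C\setminus\{0,c\}$ that equals $1$ near $\lambda_0$. For $\lambda$ in a neighbourhood of $\lambda_0$ depending only on $\eta$, the map $t\mapsto t+(\lambda-\lambda_0)\eta(t)$ is quasiconformal. It fixes $0$, $c$ and $\infty$ and takes $\lambda_0$ to $\lambda$. Its composition with $f_{\lambda_0}$ has a Beltrami coefficient that is holomorphic in $\lambda$. By the theorem of Ahlfors and Bers~\cite{AB} this composition equals $f_\lambda\circ\Phi_\lambda$, where $f_\lambda$ is meromorphic in $\C$, and $\Phi_\lambda$ is a quasiconformal homeomorphism of $\C$ that fixes $0$ and $1$ and is holomorphic in $\lambda$. Near $x=1$ the map $\Phi_\lambda$ is conformal, hence jointly holomorphic in $(\lambda,x)$. This gives the last assertion.
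\end{proof}

When $\lambda$ goes once around $0$, the permutations $\sigma$ and $\tau$ are conjugated by $(\sigma\tau)^{\pm1}$. When it goes once around $c$, the permutations $\tau$ and $\iota$ are conjugated by $(\tau\iota)^{\pm1}$. This is Hurwitz's braid action, see \cite[Chapter~5]{LZ}. After renaming the sheets so that $\sigma$ stays fixed, we obtain the following invertible moves. We write $\langle i,j,k\rangle$ to say that $\tau=(i\;j)$, that $i$ is free, and that $\{j,k\}$ is a pair.
\begin{description}
\item[Shift $\mathsf S$] If $\tau=(i\;j)$, exchange the roles of $i$ and $j$ in $\iota$, and then replace $\tau$ by $(i^+\,j^+)$. The inverse replaces $\tau$ by $(i^-\,j^-)$ and then exchanges the roles of $i^-$ and $j^-$.
\item[Rotation $\mathsf R$] Replace $\langle i,j,k\rangle$ by $\langle j,k,i\rangle$ or by $\langle k,i,j\rangle$, keeping all other pairs.
\end{description}
In a state of a configuration a shift just moves $o$ along the line. So all states of one configuration are related by shifts. We call a configuration \emph{reachable} if its states can be obtained from the initial state by these moves.

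\subsection{Reachable configurations}

\begin{lemma}\label{lem:rules}
The following changes of a configuration preserve reachability. Here $s,t$ are on the line and $\alpha,\alpha'$ are not.
\begin{enumerate}
\item[(a)] Let $\{s,\alpha\}$ and $\{t,\alpha'\}$ be pairs with $t=s^+$, and let $\beta=\alpha^+$ and $\gamma=(\alpha')^-$ be distinct free sheets. Replace the two pairs by $\{s,\gamma\}$ and $\{\alpha',\beta\}$.
\item[(b)] Let $\{s,\alpha\}$ be a pair, and let $t=s^-$ and $\gamma=\alpha^-$ be free. Replace the pair by $\{t,\gamma\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases insert $o$ directly before $s$. For (a) use
\[
\langle o,s,\alpha\rangle\xrightarrow{\mathsf R}\langle s,\alpha,o\rangle
\xrightarrow{\mathsf S}\langle\beta,t,\alpha'\rangle
\xrightarrow{\mathsf R}\langle t,\alpha',\beta\rangle
\xrightarrow{\mathsf S^{-1}}\langle s,\gamma,o\rangle
\xrightarrow{\mathsf R}\langle o,s,\gamma\rangle .
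\]
The shift turns the pair $\{\alpha,o\}$ into $\{s,o\}$, and the inverse shift turns that pair into $\{\gamma,o\}$. For (b) use
\[
\langle o,s,\alpha\rangle\xrightarrow{\mathsf R}\langle s,\alpha,o\rangle
\xrightarrow{\mathsf S^{-1}}\langle o,\gamma,\alpha\rangle
\xrightarrow{\mathsf R}\langle\alpha,o,\gamma\rangle
\xrightarrow{\mathsf S^{-1}}\langle\gamma,t,o\rangle
\xrightarrow{\mathsf R}\langle t,o,\gamma\rangle .
\]
Now $t$ plays the role of the inserted sheet. Deleting it and renaming $o$ as $t$ gives the stated configuration.
\end{proof}

Rule (a) produces a free sheet on the line, and rule (b) carries it past a pair. Both need free sheets off the line. For binary and ordered trees $\cC_0$ has none, and this is where the two parts of Theorem~\ref{thm:main} separate. Until the end of Section~\ref{sec:trans} we consider only unordered trees, $d$-ary trees with $d\ge3$ and $d$-bundled trees with $d\ge2$.

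Let $\varepsilon=(\varepsilon_k)_{k\in\mathbb Z}$ be a sequence of non-negative integers, with all $\varepsilon_k\le1$ unless the trees are unordered. Define $\cC_\varepsilon$ from $\cC_0$ by inserting $\varepsilon_k$ free sheets into the line between $s_k$ and $s_{k+1}$, for every $k$. For $d$-bundled trees also delete $\varepsilon_k$ of the $d-1$ free sheets between $\alpha_{k+1}$ and $\alpha_k$.

\begin{lemma}\label{lem:patterns}
For every $\varepsilon$ and $L$ there is a reachable configuration that coincides with $\cC_\varepsilon$ from pair $-L$ to pair $L$. This includes the cycles of these $\alpha_k$ or, for $d$-bundled trees, the segment of the second cycle between them.
\end{lemma}

\begin{proof}
Let $M=\sum_{k=-L}^{L-1}\varepsilon_k$. Start from $\cC_0$ and reserve the $2M$ pairs preceding pair $-L-1$. In each of $M$ rounds apply (a) to the first two reserved pairs that have not been used up. This creates a free sheet on the line directly before the next pair. Then apply (b) to that pair and to its successors up to some pair $k$, which moves the free sheet into the gap between pairs $k$ and $k+1$. We fill the gaps in decreasing order of $k$, so the pairs passed in a round are consecutive on the line.

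It remains to check that the sheets $\beta$ and $\gamma$ are free and distinct. For unordered and $d$-ary trees each pair still in use has its own cycle, of length at least $2$, all of whose other sheets are free. For $d$-bundled trees, applying (b) to pair $i$ reduces the number of free sheets between $\alpha_{i+1}$ and $\alpha_i$ from $d-1\ge1$ to $d-2$, and applying it to pair $i+1$ restores this number. After a round the count has changed only in the target gap, and every $\alpha_i$ that was moved is followed by the free sheet it has left. So the conditions hold in every round.
\end{proof}

A compact subset of $\Sigma(\cC_\varepsilon)$ meets only finitely many sheets. By Lemma~\ref{lem:patterns} it therefore occurs, with the same coordinate $g$, in the surface of a reachable configuration.

\section{Differential transcendence}\label{sec:trans}

Suppose that $G$ is differentially algebraic. By Lemmas~\ref{lem:jets}, \ref{lem:initial} and \ref{lem:deform} and analytic continuation, the following holds.
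\begin{itemize}
\item[$(*)$] For each state of a reachable configuration and each $\lambda\in(0,c)$, the surface is the plane, and $\Pi(b_3,b_4,\dots)=0$ at the critical point over $\lambda$.
\end{itemize}
We show that $(*)$ is impossible. We use the compactness theorem for quasiconformal maps \cite[Chapter~II, \S5]{LV} in the following form. Let discs exhausting $\C$ be embedded into $\C$ by $K$-quasiconformal maps that fix $0$ and $1$. Then a subsequence of these maps converges locally uniformly to a homeomorphism of $\C$.

\subsection{Rescaling}

For large $N$ put
\[
E_N(\zeta)=\frac{c\,e^{\zeta-N}}{\zeta},\qquad \Omega_N=\C\setminus\{\zeta:\Re\zeta\ge3,\ |E_N(\zeta)|\ge c\}.
\]
Let $\cC$ be reachable. In $\Sigma(\cC)$ we replace the half-plane $H$, with the function $ce^g$, by $\Omega_N$, with the function $E_N$. We glue along a collar of the boundary by $g=\zeta-\log\zeta-N$. The last two paragraphs of the proof of Lemma~\ref{lem:initial} apply to $E_N$ on $\Omega_N$, with $r=c$. They show that the new surface belongs to a state of $\cC$, with $\lambda=ce^{1-N}$ and critical point $\zeta=1$. By $(*)$ it has a conformal map onto $\C$. Let $\Psi_N$ be the restriction of this map to $\Omega_N$. Then $E_N\circ\Psi_N^{-1}$ satisfies $\Pi=0$ at the point $\Psi_N(1)$.

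This surgery changes the conformal structure only slightly. The principal logarithm is $\frac12$-Lipschitz outside a sufficiently wide half-strip around the negative real axis. By Kirszbraun's theorem it has a $\frac12$-Lipschitz extension $\operatorname{Log}$ to $\C$. Then $\chi(\zeta)=\zeta-\operatorname{Log}\zeta$ is a $3$-quasiconformal homeomorphism of $\C$, it satisfies $\chi(\zeta)=\zeta+O(\log(2+|\zeta|))$, and $\chi-N$ maps $\Omega_N$ onto $H$. We obtain a $3$-quasiconformal homeomorphism
\begin{equation}\label{eq:U}
U_N:\Sigma(\cC)\to\C,\qquad U_N\big(\chi(\zeta)-N\big)=\Psi_N(\zeta)\quad(\zeta\in\Omega_N).
\end{equation}
It is conformal except within a fixed distance of the ray $(-\infty,-N]\subset H$. We may compose $U_N$ and $\Psi_N$ with any affine map.

A univalent function $X$ on $H$ will be called a \emph{limit map} if $U_N(Ng)\to X(g)$ locally uniformly along some sequence $N\to\infty$, for suitable reachable configurations depending on $N$ and suitable affine normalisations. We put
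\[
X_j=\frac{X^{(j)}(-1)}{j!\,X'(-1)} .
\]

\begin{lemma}\label{lem:probe}
There are $\ell\ge2$ and a non-zero polynomial $\Pi_0$ such that $\Pi_0(X_2,\dots,X_\ell)=0$ for every limit map $X$.
\end{lemma}

\begin{proof}
Let $\psi_j=\Psi_N^{(j)}(1)/(j!\,\Psi_N'(1))$. To evaluate $\Pi$ we may assume $\Psi_N'(1)=1$. The function $E_N$ depends on $N$ only through a constant factor. So the coefficients $b_k$ of $E_N\circ\Psi_N^{-1}$ have the form
\[
b_k=-2\psi_{k-1}+(\text{a polynomial in }\psi_2,\dots,\psi_{k-2}\text{ that does not depend on }N).
\]
This substitution is invertible, so it turns $\Pi$ into a fixed non-zero polynomial in the $\psi_j$. Give $\psi_j$ the weight $j-1$, and let $\Pi_0$ be the non-zero homogeneous component of this polynomial that has the lowest weight, say $\mu$.

By \eqref{eq:U}, $\Psi_N(Nv)\to X(v-1)$ uniformly for $|v|\le\frac12$. Hence $N^{j-1}\psi_j\to X_j$. Now multiply the relation by $N^\mu$ and let $N\to\infty$.
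\end{proof}

It remains to construct enough limit maps to contradict Lemma~\ref{lem:probe}.

\subsection{Unordered trees}

Take rational numbers $t_1<\dots<t_{\ell-1}$. Slit a central copy of the $g$-plane along the rays $2\pi it_j+[0,\infty)$, and glue one further slit plane crosswise to each ray. The result is a simply connected branched covering of the plane of degree $\ell$. So it is given by a polynomial $g=p(x)$, with simple critical points $x_j$ and critical values $2\pi it_j$. We normalise it as
\[
p(x)=-1+x+p_2x^2+\dots+p_\ell x^\ell,
\]
where $x=0$ lies in the central plane. Let $X$ be the branch of $p^{-1}$ on $H$ with $X(-1)=0$.

We claim that $X$ is a limit map. Let $N$ be such that all $Nt_j$ are integers. In the configuration of $ce^{Np(x)}$ the sheets $Nt_j$ of the line are paired into separate infinite cycles, and all other sheets are free. Any finite part of this configuration occurs in some $\cC_\varepsilon$. By Lemma~\ref{lem:patterns} the disc $|x|<N$ therefore embeds conformally into the surface of a reachable configuration, in such a way that $X(g)$ goes to $Ng\in H$. Compose this embedding with $U_N$, normalised so that $0$ and $1$ are fixed. A subsequence of these maps converges to a homeomorphism of $\C$ that is holomorphic off the analytic arc $X((-\infty,-1])$. By Morera's theorem it is holomorphic everywhere, so it is the identity. Thus $U_N(Ng)\to X(g)$.

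The derivative of the $j$-th critical value with respect to $p_k$ is $x_j^k$. The $x_j$ are distinct and non-zero, so the matrix of these derivatives is invertible. Hence the critical values are local holomorphic coordinates on the space of the $(p_2,\dots,p_\ell)$. All nearby polynomials with critical values in $2\pi i\mathbb Q$ have the same monodromy as $p$, so they also give limit maps. Thus $\Pi_0(X_2,\dots,X_\ell)$, as a function of these coordinates, vanishes on a dense subset of an open piece of $(i\mathbb R)^{\ell-1}$. It therefore vanishes identically. Series inversion $(p_2,\dots,p_\ell)\mapsto(X_2,\dots,X_\ell)$ is a polynomial automorphism of $\C^{\ell-1}$. So $\Pi_0=0$, a contradiction.

\subsection{$d$-ary and $d$-bundled trees}

Below, $\pm$ means $+$ for $d$-ary trees and $-$ for $d$-bundled trees. Besides $H$, the surface $\Sigma(\cC_\varepsilon)$ contains a second half-plane $H'=\{\Re g'>0\}$. For $d$-ary trees it lies over $\{|\cdot|>c\}$, since $\sigma_0\iota$ is a single infinite cycle, and the function on it is $ce^{g'}$. For $d$-bundled trees it belongs to the second cycle of $\sigma_0$, and the function is $ce^{-g'}$. We shall use $\varepsilon$ to prescribe how $H$ and $H'$ are joined on a large scale.

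For each $k$ we cut the surface along a curve running from $H$ to $H'$. For $d$-ary trees this is the lift of the negative real axis that starts in $H$ directly below $s_k$. For $d$-bundled trees it consists of the two lifts of $(0,c]$ that meet at the critical point of pair $k$. The piece between cuts $k$ and $k+1$ is a closed strip that depends only on $\varepsilon_k$. For $\varepsilon_k=0$ it is a period strip of $h(e^\zeta)$. For $\varepsilon_k=1$ and $d$-ary trees, a period strip of the exponential function is added to it. For $d$-bundled trees each piece is a $(d+1)$-fold covering of the sphere slit along $[0,c]$, branched at the pole, in which the $d-1$ slits belonging to free sheets are sewn up.

Each piece thus consists of a compact quadrilateral and of two horizontal half-strips, lying in $\{\Re g\le-1\}$ and in $\{\Re g'\ge1\}$. Their widths are
\begin{equation}\label{eq:widths}
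2\pi(1+\varepsilon_k)\qquad\text{and}\qquad 2\pi(d\pm\varepsilon_k).
\end{equation}
Parametrise all cuts in the same regular way by $a\in\mathbb R$, with $a=\Re g$ for $a\le-1$ and $a=\Re g'$ for $a\ge1$. For each of the two quadrilaterals fix a bi-Lipschitz parametrisation by $[-1,1]\times[0,1]$ that agrees with this on the cuts and is affine on the other two sides. Stacking the pieces, we obtain a quasiconformal homeomorphism $\Theta_\varepsilon:\C\to\Sigma(\cC_\varepsilon)$ whose dilatation is bounded independently of $\varepsilon$. The point $\Theta_\varepsilon(a+ib)$ has the coordinate
\begin{equation}\label{eq:theta}
g=a+i\,t_1(b)\quad(a\le-1),\qquad g'=a+i\,t_2(b)\quad(a\ge1).
\end{equation}
Here $t_1$ and $t_2$ are continuous, have the slopes \eqref{eq:widths} on $[k,k+1]$, and can be taken with $|t_1(0)|,|t_2(0)|\le2\pi$.

We now choose the limit. Let
\[
X(g)=g+\sum_{j=1}^{\ell}\frac{c_j}{(g-1)^{j}}
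\]
with small complex $c_j$. Since $1/(g-1)$ is a local coordinate at $-1$, the resulting vectors $(X_2,\dots,X_\ell)$ fill a neighbourhood of $0$. So it suffices to show that each such $X$ is a limit map.

On a fixed neighbourhood of $\overline H\cup\{\infty\}$ in the sphere, $X$ is univalent and close to the identity. Let $Y$ map $H'$ conformally onto the other side of the analytic Jordan curve $X(i\mathbb R\cup\{\infty\})$, with $Y(\infty)=\infty$. Define $\omega:\mathbb R\to\mathbb R$ by
\begin{equation}\label{eq:weld}
X(it)=Y(i\omega(t)).
\end{equation}
By Rad\'o's theorem on converging Jordan curves \cite[Chapter~2]{Pom}, $Y$ can be chosen to tend to the identity, uniformly in the spherical metric, as the $c_j$ tend to $0$. By Schwarz reflection $X^{-1}\circ Y$ then tends to the identity on a fixed neighbourhood of $i\mathbb R\cup\{\infty\}$. Hence $\omega'\to1$ uniformly on $\mathbb R$.

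The ratios $(d\pm\vartheta)/(1+\vartheta)$ with $0<\vartheta<1$ fill a non-empty open interval. Precomposing $Y$ with a dilation and a translation, we may therefore assume, for small $c_j$, that $\omega(0)=0$ and
\[
\omega'(t)=\frac{d\pm\vartheta(t)}{1+\vartheta(t)}
\]
with a smooth function $\vartheta:\mathbb R\to(0,1)$. Let $\theta$ solve $\theta'=2\pi(1+\vartheta(\theta))$ with $\theta(0)=0$. Put $J(b)=\int_0^b\vartheta(\theta(b'))\,db'$, and for given $N$ choose
\[
\varepsilon_k=\big\lfloor NJ\big(\tfrac{k+1}N\big)\big\rfloor-\big\lfloor NJ\big(\tfrac kN\big)\big\rfloor\in\{0,1\}.
\]
By \eqref{eq:widths} we then have, uniformly in $b$,
\begin{equation}\label{eq:slopes}
\frac{t_1(Nb)}N\to2\pi\big(b+J(b)\big)=\theta(b),\qquad
\frac{t_2(Nb)}N\to2\pi\big(db\pm J(b)\big)=\omega(\theta(b)).
\end{equation}

By Lemma~\ref{lem:patterns} the set $\Theta_\varepsilon(\{|\cdot|\le N^2\})$ occurs in the surface of a reachable configuration. So $V_N(v)=U_N(\Theta_\varepsilon(Nv))$ is defined for $|v|<N$. These maps are uniformly quasiconformal. After normalisation a subsequence converges to a homeomorphism $V$ of $\C$. By \eqref{eq:theta} and \eqref{eq:slopes}, the maps $U_N(Ng)$ on $H$ and $U_N(Ng')$ on $H'$ converge locally uniformly to the maps $\tilde X$ and $\tilde Y$ given by
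\[
\tilde X\big(a+i\theta(b)\big)=V(a+ib)\quad(a\le0),\qquad
\tilde Y\big(a+i\omega(\theta(b))\big)=V(a+ib)\quad(a\ge0).
\]
The map $\tilde Y$ is holomorphic in $H'$. The map $\tilde X$ is holomorphic in $H$ off the ray $(-\infty,-1]$, and hence in all of $H$. Moreover $\tilde X$ and $\tilde Y$ satisfy \eqref{eq:weld}. So $\tilde X\circ X^{-1}$ and $\tilde Y\circ Y^{-1}$ fit together to a homeomorphism of $\C$ that is holomorphic off an analytic curve. Such a map is affine.

Thus $X$ is a limit map. It follows that $\Pi_0$ vanishes on an open set, a contradiction. This completes the proof of Theorem~\ref{thm:main}.

\section{Asymptotic results}\label{sec:asymptotic}

We now prove Theorem~\ref{thm:asymptotic}, for any family other than chains. The singularity of $G$ occurs when the critical value $\lambda$ reaches $c$.

\subsection{The singular expansion}

Let $\hat a_k(\lambda)$ be the Taylor coefficients at $1$ of the function $f_\lambda$ with the initial state. By Lemma~\ref{lem:deform} they are analytic on $(0,c)$. For small $\lambda$ they equal $\xi^ka_k$, so they are real. Since $\hat a_2$ never vanishes, it is positive. The cases $k=0,1$ of \eqref{eq:ak} give
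\begin{equation}\label{eq:flow}
\frac{d\log z}{d\lambda}=\frac1{2\hat a_2},\qquad
\frac{d\log(z\xi)}{d\lambda}=-\frac{3\hat a_3}{4\hat a_2^2}.
\end{equation}
These equations continue $z$ and $\xi$ to positive analytic functions on $(0,c)$, with $dz/d\lambda>0$.

In the initial state $\tau$ joins a free sheet to a paired one. So over a disc around $c$ that contains $\lambda$ but not $0$, the critical point lies in a component that is a disc of degree $3$. Replace the function on this component by $c+2w^3$, in a coordinate $w$. The surface changes only on a compact set, so it remains the plane. Now deform the function there to $c+2w^3-3\epsilon\,\eta(w)w^2$, with a smooth cutoff $\eta$ equal to $1$ near $0$, and straighten it as in Lemma~\ref{lem:deform}. We obtain a family that is holomorphic in $\epsilon$ near $0$, with a critical point $w=0$ over $c$ and a critical point $w=\epsilon$ over $\lambda=c-\epsilon^3$.

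On each of the three rays $\epsilon^3>0$ the state is given by a factorisation of the original $3$-cycle of $\tau\iota$ into two transpositions. There are three such factorisations, and going around $c$ permutes them cyclically. So on one ray our family is $f_\lambda$. Consequently $\hat a_2$ and $\hat a_3$ are holomorphic in $\epsilon$ at $0$. The second and third Taylor coefficients of the cubic at $w=\epsilon$ are $3\epsilon$ and $2$. Hence $\hat a_2$ has a simple zero at $\epsilon=0$, and $\hat a_3$ does not vanish there.

By \eqref{eq:flow}, $d\log z/d\epsilon$ has a simple zero at $\epsilon=0$, whereas $d\log(z\xi)/d\epsilon$ is holomorphic and non-zero there. So $z$ increases to a finite limit $\rho$, and $\xi$ is a holomorphic function of $\sqrt{1-z/\rho}$ with a non-zero linear term. Integrating \eqref{eq:xi}, we see that $G$ is analytic along $[0,\rho)$ and has a convergent expansion
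\begin{equation}\label{eq:sing}
G=g_0+g_2\Big(1-\frac z\rho\Big)+g_3\Big(1-\frac z\rho\Big)^{3/2}+\cdots,\qquad g_3\ne0 .
\end{equation}
By Pringsheim's theorem, $\rho$ is the radius of convergence of $G$.

\subsection{Uniqueness of the dominant singularity}

For $y_0>0$ we use the norm $\|\sum_kc_ky^k\|=\sum_k|c_k|y_0^k$. The series $u=zye^{1/y}\phi'(F)$ has non-negative coefficients. If it converges at $(|z|,y_0)$, then $\|F\|$ lies inside the disc of convergence of $\phi$. The right side of \eqref{eq:cat} is then an analytic function of $F$, and its derivative has norm at most $\|u\|$. If moreover $\|u\|<1$, the implicit function theorem continues $F$ analytically past $z$.

For $0<z<\rho$ let $u_*(z)\in(0,1)$ solve $h(u_*)=\lambda(z)$. For small $z$ this is the value of $u$ at $y=1/\xi(z)$. Let $z_1\le\rho$ be maximal such that the series $u$ converges near $(z,1/\xi(z))$ for all $z<z_1$. The identity persists for these $z$. With $y_0=1/\xi(z_1)$, Fatou's lemma gives $\|u(z_1,\cdot)\|\le\lim_{z\uparrow z_1}u_*(z)$.

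If $z_1<\rho$, this bound is less than $1$. By the continuation above and Pringsheim's theorem, $u$ then converges at $(z,y_0)$ for some $z>z_1$. As $F$ is a power series in $z$ and $zy$, the series $u$ converges near $(z_1,y_0)$, which contradicts the choice of $z_1$. Hence $z_1=\rho$ and $\|u(\rho,\cdot)\|\le1$.

The constant term of $\phi'(F)$ in $y$ is $\phi'(G)=1+(1-\kappa)z+\cdots$, with $1-\kappa>0$. For $|z|=\rho$ and $z\ne\rho$ the triangle inequality is therefore strict, and $\|u(z,\cdot)\|<1$. So $\rho$ is the only singularity of $G$ on its circle of convergence. Theorem~\ref{thm:asymptotic} now follows from \eqref{eq:sing} by singularity analysis \cite[Chapter~VI]{FS}, with $C=3g_3/(4\sqrt\pi)$.

\section{Outlook and open problems}\label{sec:outlook}

We have used the special form of $\phi$ to obtain \eqref{eq:fh}, and with it a function having a single moving critical value. A general simple family of trees does not seem to allow this reduction. It would be interesting to determine all $\phi$ for which \eqref{eq:cat} has a differentially algebraic solution.

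Theorem~\ref{thm:main} concerns the double-exponential generating function, which is the one that is elementary for sink trees. It makes no assertion about other normalisations of the numbers $G_n$. Nor does it decide whether the growth constant for unordered trees has a closed form.

Finally, we have treated the asymptotics only for $m=n$. Theorem~\ref{thm:explicit} and equation \eqref{eq:loewner} are natural starting points for a study of $F_{n,m}$ at a fixed load factor $m/n<1$, and for a comparison with the phase change known for sink trees.

\end{document}
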